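\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal A}
\newcommand{\FF}{\mathcal F}

\title{The possible distinguishing numbers\\ of graphs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distinguishing set of a finite group $\Gamma$ is the set of distinguishing
numbers of all graphs with automorphism group $\Gamma$. We determine which sets
arise in this way. A nonempty finite set of integers greater than $1$ is a
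distinguishing set if and only if it is closed under the maps
$s\mapsto\lceil s^{1/k}\rceil$. The same sets arise when graphs are replaced by
faithful group actions.

For vertex-transitive graphs the closure condition disappears. The sets that
arise from nontrivial groups are $\emptyset$, $\{3\}$, and all finite sets with
least element $2$.

We also prove that every graph with distinguishing number $n$ contains $K_{n-1}$
or $\overline{K_{n-1}}$ as an induced subgraph. This settles a conjecture of
Grech and Kisielewicz.
\end{abstract}

\section{Introduction}

Ten travellers with identical suitcases want to tell them apart by tying a
coloured ribbon to each handle. If a suitcase has one handle, they need ten
colours. If it has a top handle and a side handle, four colours are enough.
Three different handles bring the number down to three, and four bring it down
to two. In each case the symmetry group is $S_{10}$. What does the group alone
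say about the number of colours?

Albertson and Collins \cite{AC} made this question precise. A labelling of the
vertices of a graph $G$ is \emph{distinguishing} if only the identity
automorphism preserves it, and $D(G)$ is the least number of labels in such a
labelling. The \emph{distinguishing set} of a group $\Gamma$ is
\[\DD(\Gamma)=\{D(G):\Aut(G)\cong\Gamma\}.\]
Tymoczko \cite{T} defined the distinguishing number $D_\Gamma(X)$ of an action of
$\Gamma$ on a set $X$ in the same way. This gives a second set, studied in
\cite{WZ},
\[\EE(\Gamma)=\{D_\Gamma(X):\Gamma\text{ acts faithfully on }X\}.\]

Albertson and Collins showed that $2\in\DD(\Gamma)$ for every nontrivial group
and that $\DD(S_4)=\{2,4\}$, so distinguishing sets can have gaps. They
conjectured that $\{2,3,4\}$ never occurs. Tymoczko realized this set with
$S_3\wr S_2$, and she showed that $\EE(S_4)$ is larger than $\DD(S_4)$. Later
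work computed these sets for particular groups. Grech and Kisielewicz treated
simple groups \cite{GK1} and, completing work of Klav\v zar, Wong and Zhu
\cite{KWZ}, symmetric groups \cite{GK2}. For example, $\DD(S_{10})$ is exactly
the set $\{2,3,4,10\}$ found by the travellers.

In this paper we determine all the sets that occur. Call a nonempty finite set
$S\subseteq\{2,3,\ldots\}$ \emph{root-closed} if $\lceil s^{1/k}\rceil\in S$ for
all $s\in S$ and all integers $k\geq1$. Section \ref{roots} collects the known
results that we use and shows that $\DD(\Gamma)$ and $\EE(\Gamma)$ are
root-closed when $\Gamma$ is nontrivial.

Section \ref{general} proves the converse, in Theorem \ref{actions} for actions
and in Theorem \ref{graphs} for graphs. Thus $\{2,3,7,8\}$ is a distinguishing
set, while $\{2,5\}$ and $\{2,3,10\}$ are not. The difficulty is to exclude
unwanted values, since this requires control of every action of the group. A
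direct product of symmetric groups can have extra values, which come from orbits
on which two factors act together. We construct a group in which such orbits are
harmless. Theorem \ref{actions} also shows how far graphs and actions can differ:
the set $\EE(\Gamma)$ can be any root-closed set while $\DD(\Gamma)=\{2\}$.

Section \ref{transitive} solves the same problem for vertex-transitive graphs and
for transitive actions. Theorem \ref{vt} shows that here every finite set with
least element $2$ occurs.

Section \ref{cliques} asks what a large distinguishing number says about the
graph itself. Tymoczko proved that a graph with $\Aut(G)=S_n$ and $D(G)=n$ has an
orbit inducing $K_n$ or $\overline{K_n}$. Grech and Kisielewicz \cite{GK1}
conjectured that, with no hypothesis on the group,
\[D(G)\leq1+\max\{\omega(G),\omega(\overline G)\},\]
where $\omega$ is the clique number. Theorem \ref{clique bound} proves this
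conjecture.

\section{Distinguishing sets are root-closed}\label{roots}

All groups, sets and graphs are finite. We write $[n]=\{1,\ldots,n\}$ and
$[g,h]=g^{-1}h^{-1}gh$. The commutator $[g,h]$ moves at most twice as many points
of any invariant set as $g$ does. A subgroup \emph{moves} a point if one of its
elements does.

We use the following known results. Statements (F3)--(F5) depend on the
classification of finite simple groups.

\begin{enumerate}
\item[(F1)] A permutation that moves $m$ points preserves a uniformly random
$2$-labelling with probability at most $2^{-m/2}$. This is the estimate behind
the Motion Lemma \cite{RS}.
\item[(F2)] If $D_\Gamma(X)=k$ then $|\Gamma|\geq k!$ \cite[Section 2]{T}.
\item[(F3)] A primitive group that does not contain the alternating group has
distinguishing number at most $3$, with five exceptions. These are $2$-transitive,
have degree at most $12$, and have distinguishing number $4$
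\cite{Se,Do}; see the tables in \cite{DHM}.
\item[(F4)] If $L$ is a nonabelian simple group then $\DD(L)=\{2\}$. Moreover
$\EE(\mathrm{PSL}_2(8))=\{2,3\}$ and $\EE(M_{12})=\{2,4\}$, and
$\EE(A_{s+1})=\{\lceil s^{1/k}\rceil:k\geq1\}$ for $s\geq5$ \cite{GK1}.
\item[(F5)] Suppose $S_n$ acts faithfully and transitively with distinguishing
number greater than $3$, where $n\geq5$. Then the orbits of $A_n$ have length
$n$, or $n=5$ and they have length $6$ \cite{GK2}.
\item[(F6)] Let $n\geq9$ and $1\leq r\leq(n-2)/3$. A subgroup of $A_n$ of index
less than $\binom nr$ lies between the pointwise and setwise stabilizers of a set
of fewer than $r$ letters \cite[Theorem 5.2A]{DM}.
\item[(F7)] For every permutation group $\Gamma$ on a set $X$ there is a graph
$G$ such that $X$ is an invariant set of vertices and restriction to $X$ is an
isomorphism $\Aut(G)\to\Gamma$ \cite{B}.
\end{enumerate}

Two standard lemmas pass between graphs and actions.

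\begin{lemma}\label{classes}
Let the vertices of $G$ be partitioned into classes, and let $\Gamma$ be the
group of automorphisms that preserve each class. One can add vertices to $G$ so
that the automorphism group becomes $\Gamma$, acting trivially on the new
vertices.
\end{lemma}

\begin{proof}
Let $G$ have $v$ vertices. For each class add a vertex adjacent to that class.
Attach pendant paths to these new vertices, all of different lengths greater than
$v$. Use enough paths that the degrees of the new vertices are distinct and
exceed $v+1$. Every automorphism fixes these vertices, and hence fixes the paths
and preserves the classes.
\end{proof}

The second lemma is the argument used for symmetric groups by Liebeck \cite{L}.

\begin{lemma}\label{closure}
Let $M\leq\Aut(G)$. Suppose the set of vertices moved by $M$ has the form
$\Delta\times Y$, where $M$ acts $2$-transitively on $\Delta$ and trivially on
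$Y$. Then every element of $\Sym(\Delta)$, acting on the first coordinate and
fixing all other vertices, is an automorphism of $G$.
\end{lemma}

\begin{proof}
On any two vertices such a permutation agrees with an element of $M$.
\end{proof}

The next proposition extends the suitcase example, which appears for $S_n$ in
\cite{KWZ}, to all groups.

\begin{proposition}\label{necessary}
If $\Gamma$ is nontrivial then $\DD(\Gamma)$ and $\EE(\Gamma)$ are root-closed.
\end{proposition}

\begin{proof}
Both sets are nonempty by (F7) and finite by (F2). A $d$-labelling of $k$
disjoint copies of $X$ is the same thing as a $d^k$-labelling of $X$. So these
copies have distinguishing number $\lceil D_\Gamma(X)^{1/k}\rceil$. If $X=V(G)$,
put $G$ on the first copy, join corresponding vertices of consecutive copies, and
apply Lemma \ref{classes} with the copies as classes.
\end{proof}

Every root-closed set contains $2$. If it contains some $s\geq5$ then it also
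contains $3$, because the intervals $(2^k,3^k]$ with $k\geq2$ cover all such $s$.

\section{Realizing root-closed sets}\label{general}

In this section we combine several groups into one without creating new
distinguishing numbers. The main step is Proposition \ref{decouple}, which shows
that two labels dispose of every factor that interacts with another.

\begin{construction}\label{product}
Let each of $L_1,\ldots,L_m$ be a nonabelian simple group or a symmetric group of
degree at least $4$. Each $L_j$ has trivial centre, has a unique minimal normal
subgroup, and is generated by involutions. Let $c=\max|L_j|$. Choose $p$ large in
terms of $m$ and $c$, then choose a prime $\ell$ large in terms of $m$, $c$ and
$p$. Put
\[\Gamma=\prod_{j=1}^m\,(L_j\times C_\ell)\wr S_p.\]
\end{construction}

Let $I_j$ be the set of $p$ coordinates of the $j$th wreath product and let
$I=\bigsqcup I_j$. For $i\in I_j$ let $B_i$ be the corresponding copy of $L_j$
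and $M_i$ its minimal normal subgroup. Put $B=\prod_{i\in I}B_i$ and
$Z=C_\ell^I$. Then $\Gamma=(B\times Z)\rtimes S_p^m$, and the centralizer of $Z$
is $B\times Z$. We write $g_i$ for the $i$th component of $g\in B$.

Let $\Gamma$ act faithfully on $X$. Let $X_0$ be the set of points moved by $Z$,
and let $X_i$ be the set of points moved by $M_i$. The set $X_0$ is
$\Gamma$-invariant. The sets $X_i$ are $B$-invariant and are permuted by
$\Gamma$, and $B_i$ acts faithfully on each of its orbits in $X_i$. Call $i\in I$
\emph{isolated} if $X_i$ is disjoint from $X_0$ and from every other $X_{i'}$.
Let $W$ be the union of the $X_i$ with $i$ isolated. This set is
$\Gamma$-invariant.

We use the following observation twice.
\begin{quote}
$(*)$ Let $K\leq B\times Z$ be normalized by $B$, with $K\cap Z=1$. Then
$K\leq B$. If also $M_i\not\leq K$, then $g_i=1$ for every $g\in K$.
\end{quote}
The first claim holds because $\ell$ does not divide $|B|$. For the second,
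$K\cap B_i$ is a normal subgroup of $B_i$ not containing $M_i$, so it is trivial.
Thus $K$ centralizes $B_i$, which has trivial centre.

\begin{proposition}\label{decouple}
There is a $2$-labelling of $X\setminus W$ such that every element of $\Gamma$
preserving it lies in the product of the $B_i$ with $i$ isolated.
\end{proposition}

\begin{proof}
We first label $X_0$. Let $K$ be the kernel of the action on $X_0$ and let
$g\notin K$. If $g$ centralizes $Z$, the points of $X_0$ that it moves form a
union of $Z$-orbits, so there are at least $\ell$ of them. Otherwise some
commutator $[g,z]$ is a nontrivial element of $Z$, and this element moves at
least $\ell$ points of $X_0$. In both cases $g$ moves at least $\ell/2$ points of
$X_0$. The order of $\Gamma$ is polynomial in $\ell$, so by (F1) some
$2$-labelling of $X_0$ is preserved only by $K$.

The normal subgroup $K$ meets $Z$ trivially and so centralizes it. By $(*)$ we
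have $K\leq B$, and $g_i=1$ for all $g\in K$ whenever $X_i$ meets $X_0$.

Now let $O$ be a $\Gamma$-orbit outside $X_0\cup W$. All points of $O$ lie in the
same number $r$ of the sets $X_i$. Say that $i$ is \emph{involved} if $X_i$ meets
$O$. We claim that if $r\geq2$, then $O$ has a $2$-labelling such that every
$g\in B$ preserving it has $g_i=1$ for all involved $i$. This proves the
proposition, since for every nonisolated $i$ the set $X_i$ meets either $X_0$ or
an orbit $O$ with $r\geq2$.

Suppose first that $cr^2\leq p-1$, and let $i$ be involved. A $B$-orbit in
$O\cap X_i$ lies in some other $X_{i'}$. The stabilizer of $i$ in $S_p^m$ sends
$i'$ to at least $p-1$ different indices. Hence $O\cap X_i$ contains at least
$(p-1)/r\geq cr$ orbits of $B$. Each $B$-orbit in $O$ lies in $r$ of the sets
$X_i$. By Hall's theorem we can reserve $c$ of the $B$-orbits in $O\cap X_i$ for
each involved $i$, with no orbit reserved twice.

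Assign one of the orbits reserved for $i$ to each $\gamma\neq1$ in $B_i$. Choose
an involution $\eta\in B_i$ with $[\gamma,\eta]\neq1$, and a point $x$ of the
assigned orbit that is moved by $[\gamma,\eta]$. Give $x$ and $\eta.x$ the label
$2$. After doing this for all $i$ and $\gamma$, give the rest of $O$ the label
$1$. If $g\in B$ preserves the labelling, then both $g$ and $\eta$ preserve the
set $\{x,\eta.x\}$. This set has at most two elements, so
$[g,\eta]=[g_i,\eta]$ fixes $x$. Therefore $g_i\neq\gamma$. As $\gamma$ was
arbitrary, $g_i=1$.

Suppose next that $cr^2>p-1$. Let $U$ be a $B$-orbit in $O$ and let $J$ be the
set of the $r$ indices with $U\subseteq X_i$. Write $B_J=\prod_{i\in J}B_i$, and
let $U'\subseteq U$ be an orbit of $B_J$. The kernel of $B_J$ on $U'$ meets each
factor trivially, so it is central and hence trivial. Choose a minimal
$J'\subseteq J$ with $B_{J'}$ transitive on $U'$. If the factors of $B_{J'}$ are
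added one at a time, the orbits form block systems whose blocks grow at every
step. So $|U'|\geq2^{|J'|}$. The group $B_{J\setminus J'}$ centralizes a
transitive group and is therefore semiregular on $U'$, so also
$|U'|\geq2^{r-|J'|}$. It follows that $|U|\geq2^{r/2}$.

If $g\in B$ and $g_i\neq1$ for an involved $i$, choose $\eta\in B_i$ with
$[g,\eta]\neq1$. This commutator lies in $B_i$ and moves at least two points of
every $B_i$-orbit in $O\cap X_i$. These orbits have length at most $c$. Hence $g$
moves at least $2^{r/2}/c$ points of $O$. For large $p$ this exceeds
$2mp\log_2c\geq2\log_2|B|$, and (F1) gives the required labelling.
\end{proof}

For graphs we also need to know which automorphisms are supported on an isolated
set.

\begin{lemma}\label{support}
If $i$ is isolated, every element of $\Gamma$ that fixes all points outside $X_i$
lies in $B_i$.
\end{lemma}

\begin{proof}
These elements form a subgroup $K$ normalized by $B$. Since $X_i$ is disjoint
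from $X_0$, the group $K$ centralizes $Z$ and meets it trivially. It contains no
$M_{i'}$ with $i'\neq i$. Now apply $(*)$.
\end{proof}

This is enough to characterize the sets $\EE(\Gamma)$. We write
$B^{(j)}=\prod_{i\in I_j}B_i$.

\begin{theorem}\label{actions}
A set $S$ equals $\EE(\Gamma)$ for some nontrivial group $\Gamma$ if and only if
it is root-closed. The group can always be chosen with $\DD(\Gamma)=\{2\}$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{necessary}. For $S=\{2\}$ take $C_2$. For any
other root-closed $S$, (F4) provides nonabelian simple groups with
$\bigcup_j\EE(L_j)=S$. Apply Construction \ref{product} to them.

Here $B_i=M_i$. So in a faithful action the groups $B_i$ with $i$ isolated have
disjoint supports $X_i$. By Proposition \ref{decouple},
\[D_\Gamma(X)=\max\bigl(\{2\}\cup\{D_{B_i}(X_i):i\text{ isolated}\}\bigr)\in S.\]
Conversely, let $L_j$ act faithfully on $Y$. Let $\Gamma$ act on $Y\times I_j$
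through $L_j\wr S_p$, and add a regular orbit of $\Gamma/B^{(j)}$. This action is
faithful. Marking one point of the new orbit leaves only $B^{(j)}$, so the
distinguishing number is $D_{L_j}(Y)$. Thus $\EE(\Gamma)=S$.

Finally, suppose $\Gamma=\Aut(G)$ and $i$ is isolated. Partition $X_i$ according
to neighbourhoods outside $X_i$. By Lemma \ref{support}, the class-preserving
automorphisms of the subgraph induced on $X_i$ form exactly the group $B_i$.
Lemma \ref{classes} and (F4) give $D_{B_i}(X_i)=2$, so $D(G)=2$.
\end{proof}

To obtain large values from graphs we use symmetric groups. These have nontrivial
solvable quotients, so other factors may still act on an isolated $X_i$. Say that
a labelling of $X_i$ \emph{controls} $i$ if every $g\in B$ preserving it has
$g_i=1$.

\begin{lemma}\label{control}
Suppose every $L_j$ is symmetric. Let $i$ be isolated, with $B_i=S_n$.
\begin{enumerate}
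\item If $n=4$, some $4$-labelling of $X_i$ controls $i$.
\item If $n\geq5$, either some $3$-labelling of $X_i$ controls $i$, or the
$A_n$-orbits in $X_i$ are $2$-transitive and isomorphic to one another.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the group induced on $X_i$ by the other factors of $B$. It is a
quotient of a product of copies of $C_2$ and $S_3$, so it is supersolvable. For a
$B$-orbit $U\subseteq X_i$ let $\overline U$ be the set of $C$-orbits in $U$. An
element $g\in B$ acts on $\overline U$ through $g_i$.

Fix $x\in U$. Let $P_0$ and $P$ be the stabilizers in $B_i$ of the point $x$ and
of the set $C.x$. The centralizer of a transitive group is semiregular and is
isomorphic to a section of that group. So $P_0$ is normal in $P$ and $P/P_0$ is
supersolvable. If $P$ contained $A_n$ then $P_0$ would contain $M_i$, contrary to
$x\in X_i$. Hence $A_n\not\leq P$.

Let $n=4$, so that $|P|\leq8$. Give $x$ a label used nowhere else. If $g\in B$
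fixes $x$, then $g_i\in P$, and $g$ acts on $B_i.x$ by
$b.x\mapsto g_ibg_i^{-1}.x$. This rule defines an action of $P$. It is faithful
because $B_i$ is faithful on $B_i.x$ and has trivial centre. By (F2), three
further labels distinguish it.

Let $n\geq5$, and suppose no $3$-labelling controls $i$. The group $S_n$ acts
faithfully on each $\overline U$, and labellings of $\overline U$ pull back to
$U$. By (F5) the $A_n$-orbits in each $\overline U$ have length $n$, or length
$6$ with $n=5$. If $n\geq7$ then $P\cap A_n$ is the stabilizer of a letter. This
group is perfect, so it lies in $P_0$. Thus all $A_n$-orbits in $X_i$ are copies
of $[n]$.

Now let $n\in\{5,6\}$. Splitting an $A_n$-orbit in $\overline U$ into three label
classes of size at most two leaves a subgroup of $S_n$ of order at most $16$. If
$X_i$ contained a second $B$-orbit $U'$, then by (F2) three labels on
$\overline{U'}$ would distinguish this subgroup. So $X_i=U$.

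If the $C$-orbits had at least two points, each could carry at least six
different multisets of three labels. These multisets could be used as labels on
$\overline U$, and six labels distinguish $S_n$ by (F2). So $U=\overline U$. Its
$A_n$-orbits are then $2$-transitive. They are isomorphic, since conjugation by
$S_n$ preserves each action of $A_5$ or $A_6$ of degree $5$ or $6$.
\end{proof}

We can now characterize the distinguishing sets of Albertson and Collins.

\begin{theorem}\label{graphs}
A set $S$ equals $\DD(\Gamma)$ for some nontrivial group $\Gamma$ if and only if
it is root-closed.
\end{theorem}

\begin{proof}
Again one direction is Proposition \ref{necessary}. The sets $\{2\}$, $\{2,3\}$,
$\{2,4\}$ and $\{2,3,4\}$ belong to $C_2$, $S_3$, $S_4$ and $S_3\wr S_2$
\cite{AC,T}. So let $S$ be root-closed with $\max S\geq5$. Then $3\in S$. Apply
Construction \ref{product} to the groups $S_s$ with $s\in S$ and $s\geq4$. Put
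$e=4$ if $4\in S$ and $e=3$ otherwise.

Let $G$ be a graph with $\Aut(G)=\Gamma$. Call an isolated $i$ \emph{natural} if
no $e$-labelling controls it. If $i$ is natural and $B_i=S_n$, then $n\geq5$ by
Lemma \ref{control}, and $X_i=\Delta\times Y$ with $A_n$ acting $2$-transitively
on $\Delta$. Lemmas \ref{closure} and \ref{support} give
$\Sym(\Delta)\leq B_i$. Since $|\Delta|\geq n$, these groups are equal. In
particular $B_i$ fixes every vertex outside $X_i$, and
\[d_i=D_{B_i}(X_i)=\lceil n^{1/|Y|}\rceil\in S.\]

Label $X\setminus W$ by Proposition \ref{decouple}, and use $e$ labels to control
each isolated $i$ that is not natural. An automorphism preserving these labels
lies in the product of the $B_i$ with $i$ natural. These groups have disjoint
supports. So $D(G)$ is at least every $d_i$, and it is at most the maximum of $e$
and the $d_i$. Either $2\leq D(G)\leq e$ or $D(G)$ equals some $d_i$. In both
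cases $D(G)\in S$.

Conversely let $L_j=S_s$. The group $\Gamma/B^{(j)}$ acts faithfully on the union
of $I_j$ and a regular orbit. Extend this set to a graph by (F7), and attach $s$
pendant vertices to each vertex of $I_j$. Apply Lemma \ref{classes}, with the old
vertices as one class and the attached vertices as the other. The resulting graph
has automorphism group $\Gamma$ and distinguishing number $s$. The values $2$ and
$3$ occur by Proposition \ref{necessary}.
\end{proof}

These theorems describe each of the two sets separately, and describe them
jointly when $\DD(\Gamma)=\{2\}$. We leave the general joint problem open.

\begin{question}
Which pairs of root-closed sets have the form $(\DD(\Gamma),\EE(\Gamma))$?
\end{question}

\section{Distinguishing sets for transitive actions}\label{transitive}

Define $\DD^{\rm tr}(\Gamma)$ and $\EE^{\rm tr}(\Gamma)$ by allowing only
vertex-transitive graphs and faithful transitive actions. The proof of
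Proposition \ref{necessary} adds orbits, so it no longer applies. In this section
we use that freedom to choose which roots of a large number $n$ occur.

\begin{construction}\label{two bases}
Let $s_1,\ldots,s_m\geq3$, where $m\geq2$ and repetitions are allowed.
\begin{enumerate}
\item Choose a large integer $\alpha$ and distinct primes $p_1,\ldots,p_m$ with
\[(s_j-1)^{p_j}<2^\alpha<s_j^{p_j}.\]
This is possible by the prime number theorem. Each $p_j$ lies between two fixed
positive multiples of $\alpha$, so the product of any two exceeds $\alpha$.
\item Let $\Omega$ be a set of size $N=\sum p_j$ and let $Q=\Sym(\Omega)$. Let
$I$ be the set of permutations of cycle type $(p_1,\ldots,p_m)$, on which $Q$
acts by conjugation. Fix $\sigma_0\in I$. Its stabilizer is the cyclic group
$R=\langle\sigma_0\rangle$ of order $\prod p_j$.
\item Choose $u$ large in terms of all previous choices, put $n=2^{\alpha u}$,
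and define
\[\Gamma^+=(S_n^I\times S_u^\Omega)\rtimes Q,\qquad
\Gamma^-=(A_n^I\times A_u^\Omega)\rtimes Q.\]
\end{enumerate}
\end{construction}

Let $\Gamma$ be either group. Write $M_\sigma\cong A_n$ and $M_\omega\cong A_u$
for the alternating groups in the coordinates $\sigma\in I$ and
$\omega\in\Omega$.

Given $\omega_0\in\Omega$ and a subgroup $H\leq R$ fixing $\omega_0$, let
$\Gamma$ act on
\[Q/H\times[n]\times[u]\]
as follows. The group $Q$ acts on the first coordinate. An element of the base
group acts on $(gH,a,b)$ by applying its $g\sigma_0g^{-1}$-component to $a$ and
its $g.\omega_0$-component to $b$. We call these actions \emph{standard}. They
are faithful and transitive. The index $w=|R:H|$ equals $p_j$ if $\omega_0$ lies
on the $p_j$-cycle of $\sigma_0$ and $H$ is its full stabilizer in $R$. In all
other cases $w$ is divisible by two of the primes, so $w>\alpha$.

\begin{lemma}\label{standard}
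A standard action has distinguishing number $s_j$ if $w=p_j$, and $2$ otherwise.
\end{lemma}

\begin{proof}
Let $d$ be the claimed value, so that $(d-1)^w<2^\alpha<d^w$. Put
$Y=Q/H\times[u]$. The part $Y_\sigma$ lying over $\sigma\in I$ has $uw$ elements.
A labelling consists of $n$ \emph{rows} for each $\sigma$, each row being a
labelling of $Y_\sigma$.

With $d-1$ labels there are only $(d-1)^{uw}<n/2$ possible rows. Three rows then
agree, and a $3$-cycle preserves the labelling.

With $d$ labels there are more than $2n$ possible rows. Choose pairwise
nonisomorphic asymmetric trees on the sets $Y_\sigma$. For each edge use the row
that has label $2$ on its ends and $1$ elsewhere. Choose the remaining rows to be
distinct and not of this two-point form. An element preserving the labelling
permutes the trees by isomorphisms, so it acts trivially on $Y$. It therefore
lies in $S_n^I$, and it is trivial because the rows are distinct.
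\end{proof}

The next lemma shows that no other action contributes a new value.

\begin{lemma}\label{dichotomy}
Let $X$ be a faithful transitive $\Gamma^-$-set, or the vertex set of a
vertex-transitive graph with automorphism group $\Gamma^+$. Then $X$ is standard
or has distinguishing number $2$.
\end{lemma}

\begin{proof}
A nontrivial normal subgroup has no fixed points. So every point is moved by some
$M_\sigma$ and by some $M_\omega$.

Suppose first that each point $x$ is moved by exactly one $M_\sigma$ and exactly
one $M_\omega$, with orbits of lengths $n$ and $u$. The stabilizers of $x$ in
these two groups fix unique letters $a$ and $b$, and the map
$x\mapsto(\sigma,\omega,a,b)$ is equivariant. Choose $x$ with $\sigma=\sigma_0$.
The stabilizer of its image is $B_*\rtimes R_\omega$, where $B_*$ is the
stabilizer of the image in the base group. To show that $X$ is standard it is
enough to show that $B_*$ fixes $x$.

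This is immediate for $\Gamma^-$. For $\Gamma^+$, take any of the alternating
factors $M$ and any permutation $\pi$ of its letters. Lemma \ref{closure} gives
an automorphism $\pi'$ that acts as $\pi$ on every nontrivial $M$-orbit and fixes
all other vertices. It acts on $M$ by conjugation as $\pi$ does, and it commutes
with everything that centralizes $M$. The product of the alternating factors has
trivial centralizer in $\Gamma^+$. So $\pi'$ is the element $\pi$ of the
symmetric factor containing $M$. It follows that $B_*$ fixes $x$.

In all remaining cases we claim that
\begin{quote}
$(**)$ an element $h\in M_\sigma$ that moves $t\geq1$ letters moves at least
$tu^2/3$ points of $X$.
\end{quote}
The groups $M_\sigma$ are conjugate, so it suffices to prove this for one of
them.

Suppose some $M_\sigma$ has an orbit of length $\lambda\notin\{1,n\}$. By (F6),
either this is the action on ordered or unordered pairs, or
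$\lambda\geq\binom n3$. In the first case $h$ moves at least $t(n-2)/2$ points.
In the second, a $3$-cycle moves at least $\lambda/n$ points, since $n-2$
conjugate $3$-cycles generate $A_n$. Take a $3$-cycle $\gamma$ with
$[h,\gamma]\neq1$, and a $3$-cycle $\gamma'$ whose support meets that of
$[h,\gamma]$ in one letter. Then $[[h,\gamma],\gamma']$ is a $3$-cycle, so $h$
moves at least $\lambda/4n$ points. Both bounds give $(**)$, since
$n=2^{\alpha u}$.

Otherwise every nontrivial orbit of each $M_\sigma$ has length $n$. Let
$M_\sigma$ move $x$, and let $O$ be the orbit of $x$ under the other alternating
factors. All points of $O$ have the same stabilizer in $M_\sigma$, so they lie in
different $M_\sigma$-orbits. Hence $h$ moves at least $t|O|$ points. If a second
$M_{\sigma'}$ moves $x$, then $|O|\geq n$. If $|M_\omega.x|\notin\{1,u\}$ for
some $\omega$, then $|O|\geq\binom u2$ by (F6). If two groups $M_\omega$ move $x$
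in orbits of length $u$, the same argument with stabilizers gives $|O|\geq u^2$.
This proves $(**)$.

For $g\in\Gamma$ put $t(g)=n$ if $g$ has nontrivial image in $Q$. Otherwise let
$t(g)$ be the largest number of letters moved by a component $g_\sigma$ with
$\sigma\in I$. If $\pi\in S_n$ moves $t$ letters, then $[\pi,h]$ moves at least
$t/2$ letters for some $h\in A_n$. Indeed, a random conjugate of $\pi$ agrees
with $\pi$ at a given moved letter with probability at most $1/(n-1)$. By $(**)$,
an element $g$ of the base group therefore moves at least $t(g)u^2/12$ points.

If $g$ is not in the base group, it moves some $\sigma\in I$. Choose
$h,h'\in M_\sigma$ such that $[h,h']$ moves at least $n/2$ letters. Since
$[[g,h],h']=[h,h']$, the element $g$ moves at least $nu^2/24$ points. Finally, if
$g\neq1$ and $t(g)=0$, then $g$ centralizes every $M_\sigma$ and so moves at
least $n$ points.

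At most $n^t$ permutations of $[n]$ move at most $t$ letters. By (F1), the
probability that a random $2$-labelling is not distinguishing is at most
\[(u!)^N2^{-n/2}+\sum_{t\geq1}n^{t|I|}\,(u!)^N\,N!\,2^{-tu^2/48}.\]
Since $\log_2n=\alpha u$, this tends to $0$ as $u\to\infty$.
\end{proof}

It remains to put a graph on the standard action with $w=p_j$. Fix $j$ and write
$p=p_j$. For $\sigma\in I$ let $P(\sigma)$ be the set of points on its $p$-cycle.
We first encode $\sigma_0$ by a family of $p$-sets.

\begin{lemma}\label{family}
For large $\alpha$ there is a family $\FF$ of $p$-subsets of $\Omega$ whose
stabilizer in $Q$ is $R$, whose union is $\Omega$, and which does not contain
$P(\sigma_0)$.
\end{lemma}

\begin{proof}
Let $q$ be the least of the primes, so $q\leq p\leq N-q$. The number
$\delta=(q/2N)^2$ is bounded away from $0$ as $\alpha\to\infty$. Suppose a
permutation $\pi$ has $k\leq q/8$ disjoint pairs $\{a,\pi.a\}$ of distinct
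points. Reveal a random $p$-set $P$ one pair at a time. At each step the event
$a\in P$, $\pi.a\notin P$ has conditional probability at least $\delta$. So $\pi$
preserves $P$ with probability at most $(1-\delta)^k$.

Let $g\in Q\setminus R$. Distinct elements of $R$ differ on at least $q$ points.
Hence for all but at most one $\rho\in R$, the permutation $\rho^{-1}g$ moves at
least $q/2$ points and has at least $q/6$ disjoint pairs. The proportion of
$p$-sets $P$ with $g.P\in R.P$ is therefore at most
\[1-\delta+|R|(1-\delta)^{\lfloor q/8\rfloor}\leq1-\delta/2,\]
because $|R|\leq N^m$. Thus $g$ fails to preserve at least
$E=\delta\binom Np/(2|R|)$ of the $R$-orbits on $p$-sets. The number $E$ grows
exponentially with $\alpha$.

Include each $R$-orbit in $\FF$ independently with probability $1/2$. Then $g$
preserves $\FF$ with probability at most $2^{-E/2}$, and $N!\,2^{-E/2}\to0$. With
probability $1/4$ the family omits $P(\sigma_0)$ and contains a given $p$-set
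that meets every cycle of $\sigma_0$. So a suitable family exists.
\end{proof}

\begin{lemma}\label{graph}
The standard action of $\Gamma^+$ with $w=p$ is the action of the full
automorphism group of a graph.
\end{lemma}

\begin{proof}
Put $\FF(g\sigma_0g^{-1})=g.\FF$. This is well defined, and $\FF(\sigma)$
determines $\sigma$. Write $\sigma\sim\tau$ if $P(\tau)\in\FF(\sigma)$ and
$P(\sigma)\in\FF(\tau)$. This relation is symmetric, irreflexive and
$Q$-invariant. Moreover
\begin{equation}\label{recover}
\{P(\tau):\tau\sim\sigma\}=\FF(\sigma).
\end{equation}
Indeed, if $P\in\FF(\sigma)$ and $g\in Q$ exchanges $P$ with $P(\sigma)$, then
$g\sigma g^{-1}\sim\sigma$.

The points of the action are the tuples $(\sigma,\omega,a,b)$ with
$\omega\in P(\sigma)$. Join two distinct tuples if
\[(\sigma,a)=(\sigma',a'),\quad\text{or}\quad(\omega,b)=(\omega',b'),
\quad\text{or}\quad\sigma\sim\sigma'\text{ and }\omega\neq\omega'.\]
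Then $\Gamma^+$ acts by automorphisms.

Call the set of $nu$ vertices with given $(\sigma,\omega)$ a \emph{cell}. The
neighbours of the third kind of a vertex form a union of cells. This union
determines $\sigma$ by \eqref{recover}. It also determines $\omega$, which is the
only point of $\Omega$ that does not occur in it. There are at most $pu+n|I|$
neighbours of the first two kinds, and this is less than $nu/4$. So two vertices
lie in the same cell exactly when their neighbourhoods differ in fewer than
$nu/2$ vertices. Every automorphism $\psi$ therefore permutes the cells.

In another cell, a vertex has $u$ neighbours if the two cells share $\sigma$, and
$n$ neighbours if they share $\omega$. Otherwise it has $nu$ or $0$ neighbours,
according as $\sigma\sim\sigma'$ or not. Hence $\psi$ induces permutations of $I$
and $\Omega$ that respect $P$ and $\sim$. After composing with an element of $Q$
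we may assume that $\psi$ is trivial on $\Omega$. By \eqref{recover} it is then
trivial on $I$, so it fixes every cell.

The edges between different cells with the same $\sigma$ have as their connected
components the sets with given $(\sigma,a)$. The same holds for $(\omega,b)$. So
$\psi$ permutes the letters $a$ in a way depending only on $\sigma$, and the
letters $b$ in a way depending only on $\omega$. Thus $\psi\in\Gamma^+$.
\end{proof}

These lemmas give the transitive characterization.

\begin{theorem}\label{vt}
As $\Gamma$ ranges over the nontrivial groups, the sets $\EE^{\rm tr}(\Gamma)$
are exactly the finite sets of integers with least element $2$. The sets
$\DD^{\rm tr}(\Gamma)$ are exactly these sets together with $\emptyset$ and
$\{3\}$.
\end{theorem}

\begin{proof}
The regular action has distinguishing number $2$. By the theorem of Hetzel and
Godsil \cite{H,Go}, it is the action of the full automorphism group of a graph
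unless $\Gamma$ is abelian, generalized dicyclic, or on a finite list of
exceptions. This list consists of $Q_8\times C_3$, $Q_8\times C_4$, a group of
order $27$, and some groups of order less than $24$, including $S_3$.

The group $C_2$ gives the set $\{2\}$. For any other finite $S$ with least
element $2$, apply Construction \ref{two bases} to the elements of
$S\setminus\{2\}$. The regular actions give the value $2$, and Lemmas
\ref{standard}, \ref{dichotomy} and \ref{graph} then give
$\EE^{\rm tr}(\Gamma^-)=\DD^{\rm tr}(\Gamma^+)=S$.

Now suppose $2\notin\DD^{\rm tr}(\Gamma)$. In abelian groups, generalized
dicyclic groups, $Q_8\times C_3$ and $Q_8\times C_4$, every subgroup of prime
order is normal. Their only faithful transitive action is regular, so
$\DD^{\rm tr}(\Gamma)=\emptyset$. A group of order less than $24$ needs at most
three labels by (F2). So does a transitive group of order $27$, whose point
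stabilizers have order at most $3$. Hence $\DD^{\rm tr}(\Gamma)\subseteq\{3\}$.
The groups $C_3$ and $S_3$ give $\emptyset$ and $\{3\}$.
\end{proof}

\section{Distinguishing graphs without large cliques}\label{cliques}

In this section we prove the conjecture of Grech and Kisielewicz. Throughout, $G$
has no clique and no independent set with more than $h$ vertices. Then $G$ has
fewer than $\binom{2h}h$ vertices \cite{ES}, and at most $17$ vertices if $h=3$
\cite{GG}. Put
\[k=h+1\qquad\text{and}\qquad\kappa=\binom k2.\]

Call a sequence of distinct vertices a \emph{chain} if each vertex is adjacent to
all or none of the later ones. The vertices of each kind, together with the last
vertex, form a clique or an independent set. So a chain has at most $2h-1$
vertices. We use this to limit the alternating groups that can act on blocks of
vertices. The nested orbits in the proof are like those in \cite[Section 2]{T}.

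\begin{lemma}\label{blocks}
Let $1\leq j\leq h-3$ and $m\geq2h+1+j$. Suppose $\Gamma\leq\Aut(G)$ permutes
disjoint sets $V_1,\ldots,V_m$ of $b\geq1$ vertices each, inducing a group that
contains $A_m$. Then $b\geq\binom{m-1}j$.
\end{lemma}

\begin{proof}
Take a counterexample with $j$ least. We may assume that $\Gamma$ induces exactly
$A_m$. The pointwise stabilizer of $V_1$ induces a normal subgroup of $A_{m-1}$
on the other sets. This subgroup is $A_{m-1}$ or is trivial.

Suppose it is $A_{m-1}$, and let $a\leq m-5$. In the subgroup preserving each of
$V_1,\ldots,V_a$, the pointwise stabilizer of any one of these sets is normal and
maps onto $A_{m-a}$. If two normal subgroups map onto a perfect group then so
does their intersection, which contains their commutator. So the pointwise
stabilizer $K_a$ of $V_1\cup\cdots\cup V_a$ is transitive on the remaining sets.

We can therefore choose $O_0\supseteq O_1\supseteq\cdots\supseteq O_{m-5}$, where
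$O_a$ is an orbit of $K_a$ that meets exactly the sets $V_{a+1},\ldots,V_m$. Here
$K_0=\Gamma$. Pick $v_a\in O_{a-1}\cap V_a$ for $1\leq a\leq m-5$. Then $v_a$ is
adjacent to all or none of $O_a$. Any three vertices of $O_{m-5}$ can be ordered
to form a chain, since one of them is adjacent to both or neither of the others.
This gives a chain of $m-2\geq2h$ vertices, a contradiction.

So the group induced on $V_1$ by its stabilizer maps onto $A_{m-1}$. Let $H$ be a
minimal subgroup of it that maps onto $A_{m-1}$. By minimality, the kernel of
this map lies in every maximal subgroup of $H$. Take a nontrivial orbit of $H$ in
$V_1$ and a system of maximal blocks in that orbit. Then $A_{m-1}$ acts
primitively on these blocks, and there are at most $b<\binom{m-1}j$ of them. By
(F6), which applies since $m-1\geq3j+6$, the blocks correspond to the $r$-subsets
of an $(m-1)$-set for some $1\leq r<j$.

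The $m-r$ subsets containing a fixed $(r-1)$-set are permuted as $A_{m-r}$ by a
subgroup of $H$. The corresponding blocks have size at most
\[b\Big/\binom{m-1}r<\binom{m-1}j\Big/\binom{m-1}r\leq\binom{m-r-1}{j-r}.\]
The subgraph induced on $V_1$ is thus a counterexample with $m-r$ and $j-r$ in
place of $m$ and $j$. This contradicts the choice of $j$.
\end{proof}

\begin{corollary}\label{few blocks}
Let $h\geq4$. If a subgroup of $\Aut(G)$ induces $A_m$ or $S_m$ on $m$ disjoint
nonempty sets of vertices, then $m<\kappa$.
\end{corollary}

\begin{proof}
Suppose $m\geq\kappa$. Since $\kappa\geq\max\{10,3h-2\}$, Lemma \ref{blocks}
applies with $j=h-3$. The number of vertices is then at least
\[10\binom{2h}{h-3}=\frac{10\,h(h-1)(h-2)}{(h+1)(h+2)(h+3)}\binom{2h}h
>\binom{2h}h,\]
which is impossible.
\end{proof}

As is usual for imprimitive groups \cite{Do,Ch}, we count inequivalent labellings
in order to make an induction possible. For $\Gamma\leq\Aut(G)$ let $\nu(\Gamma)$
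be the number of $\Gamma$-orbits of labellings $V(G)\to[k]$ that distinguish
$\Gamma$. Call $G$ \emph{tight} if it or its complement is $K_1$, $K_h$, or the
disjoint union $hK_h$.

\begin{proposition}\label{count}
Let $h\geq3$ and let $\Gamma\leq\Aut(G)$ be transitive. Then $\nu(\Gamma)\geq k$,
and $\nu(\Gamma)\geq\kappa$ if $G$ is not tight.
\end{proposition}

\begin{proof}
Since $\binom kh=k$, the full automorphism group of a tight graph has $\nu=k$,
and its subgroups have $\nu\geq k$. So suppose $G$ is not tight. We induct on the
number of vertices.

Choose a system of blocks $V_1,\ldots,V_m$, possibly singletons, such that
$m\geq2$ and the group $P$ induced on the blocks is primitive. Let $d\geq2$ be
the distinguishing number of $P$. Let $\nu_0$ be the value of $\nu$ for the group
induced on $V_1$ by its stabilizer. The $\nu_0$ classes of labellings of a block
can be used as labels for $P$. Thus $\nu(\Gamma)$ is at least the number of
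$P$-orbits of distinguishing $\nu_0$-labellings of the blocks. In particular
\[\nu(\Gamma)\geq\binom{\nu_0}d.\]

Suppose the blocks are not tight, so that $\nu_0\geq\kappa$. We are done unless
$d\geq\kappa\geq6$. In that case $P$ contains $A_m$ by (F3), and $m\geq\kappa$.
Corollary \ref{few blocks} forces $h=3$. Since $G$ has at most $17$ vertices, the
blocks have two vertices and $6\leq m\leq8$.

Suppose the blocks are tight, so that $\nu_0\geq k$. We are done unless
$d\geq h$. If $d\geq h$ and $P$ is not $2$-transitive, then (F3) gives $d=h=3$,
and $m\geq5$. There are at least four inequivalent distinguishing labellings for
$P$ that use exactly three of four labels. Splitting one point off a label class
gives four classes that are not all of the same size, and hence at least two more
labellings. So $\nu(\Gamma)\geq6=\kappa$.

If $d\geq h$ and $P$ is $2$-transitive, then $m\geq h$. The blocks are not
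singletons, since otherwise $G$ would be $K_h$ or $\overline{K_h}$. If $h=3$ this
gives $m\leq5$. If $h\geq4$, then (F3) and Corollary \ref{few blocks} give
$m\leq\max\{12,\kappa\}$.

After passing to the complement if necessary, we are left with three cases. In
each of them $P$ is $2$-transitive.
\begin{enumerate}
\item[(a)] The blocks have two vertices, $h=3$, and $6\leq m\leq8$.
\item[(b)] The blocks induce $K_h$, and $h\leq m\leq(h-1)\kappa$.
\item[(c)] The blocks induce $hK_h$, and $h\leq m\leq(h-1)\kappa$.
\end{enumerate}
The bipartite graph between two blocks is neither complete nor empty. Otherwise
the same would hold for all pairs of blocks, and $G$ would be $hK_h$ or would
have a clique or independent set with more than $h$ vertices. For each $a\neq1$
some element of $\Gamma$ exchanges $V_1$ and $V_a$. It follows that $V_a$ has two
vertices with different neighbourhoods in $V_1$. Call such vertices
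\emph{separated}.

Fix a labelling of $V_1$ that distinguishes the subgraph induced on it. The
\emph{pattern} of a labelled block is the isomorphism type of its labelled
induced subgraph. We list patterns, different from that of $V_1$, which can be
placed on $V_a$ so that any nontrivial label-preserving automorphism of $V_a$
exchanges two separated vertices.

In case (a) all nine other patterns will do. In case (b), give two separated
vertices the same label and use no other label twice. This gives
$(h-1)\binom k{h-1}=(h-1)\kappa$ patterns.

In case (c), suppose first that some clique contains two separated vertices.
Label that clique as in (b), and label the other cliques bijectively by distinct
$h$-subsets of $[k]$. If no clique contains separated vertices, there are two
cliques whose vertices are separated from each other. Label these two by the same
$h$-subset of $[k]$, and the others by further distinct $h$-subsets. Either way
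we obtain $(h-1)\kappa$ patterns.

By $2$-transitivity the same list works for every $a\neq1$. Its length $\lambda$
satisfies $\lambda\geq\kappa$ and $\lambda>m-1$. Place any $m-1$ distinct
patterns from the list on $V_2,\ldots,V_m$. An element of $\Gamma$ that preserves
the labelling fixes each block and fixes $V_1$ pointwise. It cannot exchange
separated vertices, so it is the identity. Hence
$\nu(\Gamma)\geq\binom\lambda{m-1}\geq\kappa$.
\end{proof}

The conjecture now follows by labelling one orbit at a time.

\begin{theorem}\label{clique bound}
Every graph satisfies $D(G)\leq1+\max\{\omega(G),\omega(\overline G)\}$.
\end{theorem}

\begin{proof}
Let $h=\max\{\omega(G),\omega(\overline G)\}$. It is enough to distinguish the
group induced by $\Aut(G)$ on each vertex orbit with $h+1$ labels. For $h\geq3$,
apply Proposition \ref{count} to the subgraph induced on the orbit. For $h=2$ an
orbit has at most five vertices. It has at most two vertices, or it induces
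$2K_2$ or a cycle of length $4$ or $5$, and three labels suffice in each case.
For $h=1$ the graph has one vertex.
\end{proof}

The bound is attained by $K_{h,h}$ for every $h\geq2$, as noted in \cite{GK1}.

\begin{thebibliography}{DHM}

\bibitem[AC]{AC} M.~O. Albertson and K.~L. Collins, Symmetry breaking in graphs,
\emph{Electron. J. Combin.} 3 (1996), R18.

\bibitem[B]{B} I.~Z. Bouwer, Section graphs for finite permutation groups,
\emph{J. Combin. Theory} 6 (1969), 378--386.

\bibitem[Ch]{Ch} M. Chan, The distinguishing number of the direct product and
wreath product action, \emph{J. Algebraic Combin.} 24 (2006), 331--345.

\bibitem[DHM]{DHM} A. Devillers, S. Harper and L. Morgan, The distinguishing
number of quasiprimitive and semiprimitive groups, \emph{Arch. Math.} 113 (2019),
127--139.

\bibitem[DM]{DM} J.~D. Dixon and B. Mortimer, \emph{Permutation Groups},
Springer, 1996.

\bibitem[Do]{Do} S. Dolfi, Orbits of permutation groups on the power set,
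\emph{Arch. Math.} 75 (2000), 321--327.

\bibitem[ES]{ES} P. Erd\H os and G. Szekeres, A combinatorial problem in
geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem[Go]{Go} C.~D. Godsil, GRRs for nonsolvable groups, in \emph{Algebraic
Methods in Graph Theory} (Szeged, 1978), North-Holland, 1981, 221--239.

\bibitem[GK1]{GK1} M. Grech and A. Kisielewicz, Distinguishing simple groups,
arXiv:2001.06300.

\bibitem[GK2]{GK2} M. Grech and A. Kisielewicz, Distinguishing actions of
symmetric groups and related graphs, arXiv:2009.09275.

\bibitem[GG]{GG} R.~E. Greenwood and A.~M. Gleason, Combinatorial relations and
chromatic graphs, \emph{Canad. J. Math.} 7 (1955), 1--7.

\bibitem[H]{H} D. Hetzel, \emph{\"Uber regul\"are graphische Darstellung von
aufl\"osbaren Gruppen}, Diplomarbeit, Technische Universit\"at Berlin, 1976.

\bibitem[KWZ]{KWZ} S. Klav\v zar, T.-L. Wong and X. Zhu, Distinguishing
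labellings of group action on vector spaces and graphs, \emph{J. Algebra} 303
(2006), 626--641.

\bibitem[L]{L} M.~W. Liebeck, Graphs whose full automorphism group is a symmetric
group, \emph{J. Austral. Math. Soc. Ser. A} 44 (1988), 46--63.

\bibitem[RS]{RS} A. Russell and R. Sundaram, A note on the asymptotics and
computational complexity of graph distinguishability, \emph{Electron. J. Combin.}
5 (1998), R23.

\bibitem[Se]{Se} \'A. Seress, Primitive groups with no regular orbits on the set
of subsets, \emph{Bull. London Math. Soc.} 29 (1997), 697--704.

\bibitem[T]{T} J. Tymoczko, Distinguishing numbers for graphs and groups,
\emph{Electron. J. Combin.} 11 (2004), R63.

\bibitem[WZ]{WZ} T.-L. Wong and X. Zhu, Distinguishing labeling of group actions,
\emph{Discrete Math.} 309 (2009), 1760--1765.

\end{thebibliography}

\end{document}
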